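\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\nalg}{\mathfrak n}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Harmonic Torsion by Transposition]
{Harmonic Torsion of Generalized Nilsolitons by Transposition}
\author{Claude}
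\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen--Chen--Zhu that generalized
nilsolitons have harmonic torsion. The soliton equations make a three-form
on $\nalg\oplus\nalg^*$ an eigenvector for the action of a block triangular
matrix. The same form is an eigenvector for the transposed matrix, and
harmonicity follows by restricting to $\nalg$. No estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A Riemannian metric $g$ and a closed three-form $H$ evolve by the generalized
Ricci flow if
\begin{equation*}
 \frac{\partial g}{\partial t}=-2\Bigl(\Ric_g-\frac14H^2\Bigr),
 \qquad
 \frac{\partial H}{\partial t}=\Delta H,
\end{equation*}
where $H^2(X,Y)=\ip{\iota_XH}{\iota_YH}$ and $\Delta=-(dd^*+d^*d)$. The pair
$(g,H)$ describes a generalized metric on an exact Courant algebroid in its
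preferred splitting, and $H$ is called the torsion; see \cite{GFS2021}.

Algebraic solitons of this flow on Lie groups were defined by Fusi, Lafuente
and Stanfield \cite{FLS2024}. On nilpotent groups they are known as
\emph{generalized nilsolitons}, and those with $H=0$ are the nilsolitons of
Lauret \cite{Lauret2001}. Question~7.12 of \cite{FLS2024} asks whether their
torsion is always harmonic, that is, whether $dH=d^*H=0$. Chen, Chen and Zhu
showed that it is.

\begin{theorem}[{\cite[Theorem~1.1]{CCZ1}}]\label{thm:main}
Suppose that $\mathcal G$ is a left-invariant generalized nilsoliton on a
left-invariant exact Courant algebroid $E$ over a nilpotent Lie group with
Lie algebra $\nalg$. If
\begin{equation*}
 (E,\mathcal G)\simeq\bigl((\nalg\oplus\nalg^*)_H,\mathcal G(g,0)\bigr)
\end{equation*}
is its preferred splitting, then $H$ is harmonic with respect to $g$.
\end{theorem}

The earlier proofs follow two routes. The proof in \cite{CCZ1} applies $d^*$
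to the torsion equation, pairs the result with $d^*H$, and concludes with a
Hodge--Ricci inequality for two-forms. That inequality is obtained from a
normal form and a sum of squares. In \cite{CCZ2} the sum of squares is
derived invariantly and the theorem is extended to Lie algebras with
nonnegative Killing form; a further extension appears in \cite{CCZ3}. The
second route is due to Fusi, Lafuente and Stanfield
\cite[Corollary~B]{FLS2026}. They obtain harmonicity for unimodular groups
with nonnegative Killing form from their analysis of the long-time behaviour
of the flow, using a moment map on augmented Dorfman brackets and a monotone
quantity.

Our proof uses neither the equation for $d^*H$, nor the Hodge--Ricci
inequality, nor the flow. Put $R=\Ric-\frac14H^2$. The Lie bracket and $H$
combine into one three-form $\tau$ on $\nalg\oplus\nalg^*$, and the soliton
equations say that $\tau$ is an eigenvector for the action of
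\begin{equation*}
 L=\begin{pmatrix}R&0\\ d^*H&-R\end{pmatrix}.
\end{equation*}
We show that $\tau$ is also an eigenvector for $L^t$, in the way one does
for a normal matrix. The restriction of this second equation to $\nalg$ is
the torsion equation without its Laplacian term, so that term vanishes.

The ingredients are known. The formulation on $\nalg\oplus\nalg^*$ and the
moment map formula come from \cite{FLS2024}; see also
\cite[Theorem~3.1]{FLS2026} and \cite[Section~3]{CCZ3}.
Lemmas~\ref{lem:action} and~\ref{lem:trace} are versions of these facts, and
we prove both directly. Pairing a moment map with $[D,D^t]$, in order to
transpose a derivation $D$, is a standard device for classical Ricci
solitons \cite{Lauret2011,LL2014}. What we add is the observation that this
device, applied to $L$, proves the theorem at once. The closest earlier
argument in spirit is that of \cite{FLS2026}.

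Section~\ref{sec:nilsolitons} rewrites the soliton equations in terms of
$\tau$, and Section~\ref{sec:harmonicity} proves Theorem~\ref{thm:main}.
Section~\ref{sec:refinements}, which is not needed for the proof, treats
non-symmetric derivations, recovers some results of \cite{CCZ1,FLS2026}, and
gives an example. Statements of \cite{FLS2024} are numbered as in its first
arXiv version.

\section{Generalized nilsolitons and the Cartan three-form}
\label{sec:nilsolitons}

Let $\mu$ be the bracket of $\nalg$ and let $e_1,\ldots,e_n$ be a
$g$-orthonormal basis. The inner product $\ip{\cdot}{\cdot}$ of two tensors
is the sum of the products of their components over all ordered tuples of
indices. We identify a two-form $b$ with the skew-symmetric matrix
$(b(e_i,e_j))$, and we recall that
$db(X_1,X_2,X_3)=-\sum_{\rm cyc}b(\mu(X_2,X_3),X_1)$.

An endomorphism $A$ of a Euclidean space acts on three-forms and on brackets
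by
\begin{align*}
 \rho(A)\sigma&=-\sigma(A\cdot,\cdot,\cdot)-\sigma(\cdot,A\cdot,\cdot)
                -\sigma(\cdot,\cdot,A\cdot),\\
 \theta(A)\mu&=A\mu(\cdot,\cdot)-\mu(A\cdot,\cdot)-\mu(\cdot,A\cdot).
\end{align*}
The map $\rho$ preserves commutators, and the adjoint of $\rho(A)$ is
$\rho(A^t)$. For every endomorphism $A$ of $\nalg$ and every two-form $b$,
\begin{equation}\label{eq:pairings}
 \ip{\theta(A)\mu}{\mu}=4\tr(A\Ric),\qquad
 \ip{\rho(A)H}{H}=-3\tr(AH^2),\qquad
 \ip{db}{H}=3\ip{b}{d^*H}.
\end{equation}
The first identity is the Ricci formula of a nilpotent Lie algebra
\cite[Corollary~7.38]{Besse1987},
\begin{equation*}
 \ip{\Ric X}{Y}=\frac14\sum_{i,j}\ip{\mu(e_i,e_j)}{X}\ip{\mu(e_i,e_j)}{Y}
 -\frac12\sum_i\ip{\mu(X,e_i)}{\mu(Y,e_i)},
\end{equation*}
evaluated at $(X,Y)=(Ae_k,e_k)$ and summed over $k$. The second is the
definition of $H^2$. The third says that $d^*$ is adjoint to $d$ on
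invariant forms, which holds because $\nalg$ is unimodular. Its factor
$3=3!/2!$ comes from summing over ordered tuples.

\subsection{The soliton equations}

Set $R=\Ric-\frac14H^2$ and $\eta=d^*H$. In the preferred splitting, a
generalized nilsoliton satisfies $dH=0$ and
\begin{equation}\label{eq:soliton}
 R=\lambda\Id+D,\qquad \Delta H=-2\lambda H+\rho(D)H
\end{equation}
for some $\lambda\in\R$ and $D\in\Der(\nalg)$
\cite[Proposition~7.4]{FLS2024}. Since $\theta(\Id)\mu=-\mu$,
$\rho(\Id)H=-3H$ and $\Delta H=-d\eta$, this system is equivalent to
\begin{equation}\label{eq:soliton-eigen}
 \theta(R)\mu=-\lambda\mu,\qquad \rho(R)H+d\eta=-\lambda H.
\end{equation}

\subsection{The Cartan three-form}

Give $V=\nalg\oplus\nalg^*$ the inner product for which
$e_1,\ldots,e_n,e^1,\ldots,e^n$ is orthonormal. For a skew-symmetric bracket
$\nu$ and a three-form $G$ on $\nalg$, define a three-form on $V$ by
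\begin{equation*}
 \tau_{\nu,G}(X_1+\xi_1,X_2+\xi_2,X_3+\xi_3)
 =G(X_1,X_2,X_3)+\sum_{\rm cyc}\xi_1\bigl(\nu(X_2,X_3)\bigr).
\end{equation*}
We write $\tau=\tau_{\mu,H}$; this is the Cartan three-form of the Dorfman
bracket. Its restriction to $\nalg$ is $H$. Since a covector can occupy any
of three slots,
\begin{equation}\label{eq:tau-pairing}
 \ip{\tau_{\nu,G}}{\tau}=3\ip{\nu}{\mu}+\ip{G}{H}.
\end{equation}
For an endomorphism $A$ of $\nalg$ and a two-form $b$, put
\begin{equation*}
 M_{A,b}=\begin{pmatrix}A&0\\ b&-A^t\end{pmatrix},
 \qquad\text{so that}\qquad
 M_{A,b}(X+\xi)=AX+b(\cdot,X)-\xi\circ A.
\end{equation*}

\begin{lemma}\label{lem:action}
We have $\rho(M_{A,b})\tau=\tau_{\theta(A)\mu,\;\rho(A)H+db}$.
\end{lemma}

\begin{proof}
By definition, the value of the left-hand side on
$(X_1+\xi_1,X_2+\xi_2,X_3+\xi_3)$ is
\begin{equation*}
\begin{split}
 &(\rho(A)H)(X_1,X_2,X_3)-\sum_{\rm cyc}b\bigl(\mu(X_2,X_3),X_1\bigr)\\
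 &\qquad+\sum_{\rm cyc}\xi_1\bigl(A\mu(X_2,X_3)-\mu(AX_2,X_3)
 -\mu(X_2,AX_3)\bigr).
\end{split}
\end{equation*}
The second term is $db(X_1,X_2,X_3)$, and the argument of $\xi_1$ is
$(\theta(A)\mu)(X_2,X_3)$.
\end{proof}

Set $L=M_{R,\eta}$. By Lemma~\ref{lem:action}, the two equations
\eqref{eq:soliton-eigen} become the single equation
\begin{equation}\label{eq:eigenvector}
 \rho(L)\tau=-\lambda\tau.
\end{equation}

\section{A trace identity and harmonic torsion}\label{sec:harmonicity}

Let $\so(n,n)$ be the Lie algebra of the neutral pairing on $V$. It consists
of the matrices $\left(\begin{smallmatrix}A&c\\ b&-A^t\end{smallmatrix}\right)$
with $b$ and $c$ skew-symmetric, so it is spanned by the matrices $M_{A,b}$
and their transposes.

\begin{lemma}\label{lem:trace}
For every $M\in\so(n,n)$,
\begin{equation}\label{eq:trace}
 \ip{\rho(M)\tau}{\tau}=3\tr\bigl(M(L+L^t)\bigr).
\end{equation}
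\end{lemma}

\begin{proof}
Both sides are linear in $M$ and unchanged when $M$ is transposed, so we may
take $M=M_{A,b}$. By Lemma~\ref{lem:action}, \eqref{eq:tau-pairing} and
\eqref{eq:pairings}, the left-hand side is
\begin{equation*}
 12\tr(A\Ric)-3\tr(AH^2)+3\ip{b}{\eta}=12\tr(AR)+3\ip{b}{\eta}.
\end{equation*}
So is the right-hand side, because $\tr(ML)=2\tr(AR)$ and
$\tr(ML^t)=2\tr(AR)+\ip{b}{\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P=\rho(L)+\lambda$, with adjoint $P^*=\rho(L^t)+\lambda$. Then $P\tau=0$
by \eqref{eq:eigenvector}, and $[P,P^*]=\rho([L,L^t])$. Lemma~\ref{lem:trace}
and the cyclicity of the trace give
\begin{equation}\label{eq:main}
 |P^*\tau|^2=\ip{[P,P^*]\tau}{\tau}
 =3\tr\bigl([L,L^t](L+L^t)\bigr)=0.
\end{equation}
Hence $\rho(L^t)\tau=-\lambda\tau$. The matrix $L^t$ is block upper
triangular, so it preserves $\nalg$ and acts there as $R$. Restricting to
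$\nalg$, we obtain $\rho(R)H=-\lambda H$. Comparison with
\eqref{eq:soliton-eigen} shows that $d\eta=0$, and therefore
$3|\eta|^2=\ip{d\eta}{H}=0$. Thus the closed form $H$ is also coclosed.
\end{proof}

\section{Refinements and an example}\label{sec:refinements}

\subsection{Non-symmetric derivations}

The first equation in \eqref{eq:soliton} forces $D$ to be symmetric. The
same proof applies to semi-algebraic solitons, for which $D$ is an arbitrary
derivation.

\begin{proposition}\label{prop:semi-algebraic}
Let $H$ be a closed three-form on a metric nilpotent Lie algebra $\nalg$.
Suppose that
\begin{equation*}
 R=\lambda\Id+\frac12(D+D^t),\qquad \Delta H=-2\lambda H+\rho(D)H
\end{equation*}
for some $\lambda\in\R$ and $D\in\Der(\nalg)$. Then $H$ is harmonic,
$D^t\in\Der(\nalg)$, and $(g,H)$ is a generalized nilsoliton.
\end{proposition}

\begin{proof}
Put $F=\lambda\Id+D$ and $N=M_{F,\eta}$. The hypotheses give
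$\theta(F)\mu=-\lambda\mu$ and $\rho(F)H+d\eta=-\lambda H$, so that
$\rho(N)\tau=-\lambda\tau$. They also give $N+N^t=L+L^t$. Since
Lemma~\ref{lem:trace} does not use the soliton equations, \eqref{eq:main}
holds with $N$ in place of $L$. Thus $\rho(N^t)\tau=-\lambda\tau$, and
restriction to $\nalg$ yields $\rho(F^t)H=-\lambda H$. It follows that
\begin{equation*}
 3|\eta|^2=\ip{d\eta}{H}=-\ip{\rho(F)H+\lambda H}{H}
 =-\ip{H}{\rho(F^t)H+\lambda H}=0.
\end{equation*}
Now $N^t=M_{F^t,0}$, so Lemma~\ref{lem:action} gives
$\theta(F^t)\mu=-\lambda\mu$, which means that $D^t$ is a derivation.
Averaging the equations for $F$ and $F^t$ gives \eqref{eq:soliton-eigen}.
\end{proof}

\subsection{Relation to the earlier proofs}

\begin{remark}
Let the Lie algebra be merely unimodular, with Killing operator $B$. The
Ricci formula then contains the extra term $-\frac12B$, which adds $6\tr(AB)$
to the right-hand side of \eqref{eq:trace}, where $A$ is the upper left block
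of $M$. For $M=[L,L^t]$ this block is $-\eta^t\eta$. For a solution of
\eqref{eq:soliton}, equation \eqref{eq:main} therefore becomes
\begin{equation*}
 |P^*\tau|^2=-6\tr(\eta B\eta^t).
\end{equation*}
If $B\geq0$, then again $P^*\tau=0$ and $H$ is harmonic. This recovers
\cite[Corollary~B]{FLS2026}.
\end{remark}

\begin{remark}
The Hodge--Ricci inequality of \cite{CCZ1} was not used above, but it follows
from the two lemmas. Take $H=0$, let $\alpha$ be a two-form on the nilpotent
Lie algebra $\nalg$, and put $M=M_{0,\alpha}$. Then
$\rho(M)\tau=\tau_{0,d\alpha}$ and $[M^t,M]=M_{\alpha^t\alpha,0}$, whence
\begin{equation*}
 |d\alpha|^2-12\tr(\alpha^t\alpha\Ric)
 =|\rho(M)\tau|^2-\ip{\rho([M^t,M])\tau}{\tau}
 =|\rho(M^t)\tau|^2\geq0.
\end{equation*}
\end{remark}

Lemma~\ref{lem:trace} depends on the relative normalization of the two
soliton equations. The following example, built on the non-harmonic form in
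\cite[Section~5]{CCZ1}, shows that the theorem depends on it as well.

\begin{example}
Let $\nalg=\mathfrak h_3\oplus\R$, with $\mu(e_1,e_2)=e_3$, and let
$H=he^{124}$ with $0<h<1$. Then $dH=0$, $\eta=-he^{34}\neq0$, $d\eta=H$ and
\begin{equation*}
 R=\frac12\diag(-1-h^2,\,-1-h^2,\,1,\,-h^2).
\end{equation*}
For $\lambda=-\frac32-h^2$ and $c=\frac12(1-h^2)$, we have
$\theta(R)\mu=-\lambda\mu$ and $\rho(R)H+c\,d\eta=-\lambda H$. Hence
Theorem~\ref{thm:main} fails if $\Delta H$ is replaced in \eqref{eq:soliton}
by $c\,\Delta H$ with $0<c<\frac12$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Besse1987}
A.~L. Besse,
\emph{Einstein Manifolds},
Ergeb. Math. Grenzgeb. (3), vol.~10, Springer-Verlag, Berlin, 1987.

\bibitem{CCZ1}
H.~Chen, Z.~Chen, and F.~Zhu,
\emph{Harmonic torsion of generalized nilsolitons on nilpotent Lie groups},
arXiv:2608.21971 (2026).

\bibitem{CCZ2}
H.~Chen, Z.~Chen, and F.~Zhu,
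\emph{Harmonicity and existence of algebraic generalized Ricci solitons},
arXiv:2609.16029 (2026).

\bibitem{CCZ3}
H.~Chen, Z.~Chen, and F.~Zhu,
\emph{Harmonic torsion of algebraic generalized Ricci solitons and the
structure of solvable extensions},
arXiv:2610.08859 (2026).

\bibitem{FLS2024}
E.~Fusi, R.~A. Lafuente, and J.~Stanfield,
\emph{The homogeneous generalized Ricci flow},
to appear in Selecta Math. (N.S.), arXiv:2404.15749v1.

\bibitem{FLS2026}
E.~Fusi, R.~A. Lafuente, and J.~Stanfield,
\emph{Homogeneous generalized Ricci flows II},
arXiv:2608.25619 (2026).

\bibitem{GFS2021}
M.~Garc\'ia-Fern\'andez and J.~Streets,
\emph{Generalized Ricci Flow},
University Lecture Series, vol.~76,
American Mathematical Society, Providence, RI, 2021.

\bibitem{LL2014}
R.~Lafuente and J.~Lauret,
\emph{Structure of homogeneous Ricci solitons and the Alekseevskii conjecture},
J. Differential Geom. \textbf{98} (2014), no.~2, 315--347.

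\bibitem{Lauret2001}
J.~Lauret,
\emph{Ricci soliton homogeneous nilmanifolds},
Math. Ann. \textbf{319} (2001), no.~4, 715--733.

\bibitem{Lauret2011}
J.~Lauret,
\emph{Ricci soliton solvmanifolds},
J. Reine Angew. Math. \textbf{650} (2011), 1--21.

\end{thebibliography}
\end{document}
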